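\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Bc}{\mathbf{B}}
\newcommand{\Rc}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Tan}{\mathit{Tan}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\statement}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\pfend}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Coherence for Braided Star-Autonomous Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that two canonical arrows of a braided or ribbon
star-autonomous category are equal when their framed tangles are
isotopic. In general the objects are restricted as in the symmetric
case; when the dualizing object is the unit, there is no
restriction. For these objects, equality of canonical arrows can be
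tested in the Drinfeld doubles of finite groups, and is decidable.
The tangles that occur in the ribbon case are characterized by a
condition on the fundamental group of their complement.
\end{abstract}

\noindent{\it Keywords}: star-autonomous categories,
Grothendieck--Verdier categories, ribbon categories, tangles, proof
nets, cut elimination, categorial coherence

\section{Introduction}

Two canonical arrows of a symmetric monoidal closed category are
equal when they link the occurrences of letters in the same way,
provided the unit is kept out of certain positions. This theorem of
Kelly and Mac Lane \cite{KML71} was carried over to star-autonomous
categories by Do\v sen and Petri\'c \cite{DP06}, for objects
isomorphic to a constant-free object or to one of the two constants.
The linkings that occur are the proof nets of linear logic (see
\cite{DR89}). Some proviso is unavoidable, and with the constants
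admitted everywhere equality is PSPACE-complete \cite{HH16}.

These results assume a symmetry, whereas many star-autonomous
categories met in algebra have only a braiding. They are studied
under the name of braided and ribbon Grothendieck--Verdier
categories \cite{BD13}. Categories of modules over vertex operator
algebras are, under general hypotheses, of this kind \cite{ALSW}.
Their dualizing object is the contragredient of the algebra. So for
a self-dual algebra it is the unit, and one then speaks of an
\emph{r-category}.

For \emph{rigid} ribbon categories the coherence problem was solved
by Shum \cite{Sh94}: canonical arrows are framed tangles up to
isotopy. Without rigidity a canonical arrow still has a tangle, but
most tangles denote nothing. An isotopy between two tangles that do
denote arrows will in general pass through diagrams that do not, and
so it gives no derivation of an equation.

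The aim of this paper is to show that the tangle determines the
arrow nevertheless. We prove the following.
\begin{itemize}
\item[(I)] For braided and for ribbon star-autonomous categories,
the functor from the free category to tangles is faithful on the
class of objects considered in \cite{DP06}. For braided and for
ribbon r-categories it is faithful on \emph{all} objects. So an
equation between canonical arrows of r-categories that holds under
the assumption of rigidity holds without it.
\item[(II)] In all these cases it is enough to test the equation on
modules over the Drinfeld doubles of finite groups. Equality is
therefore decidable.
\item[(III)] In the ribbon case, the tangles of arrows are
characterized by a condition on the subgroups of the fundamental
group of the complement. This is a correctness criterion for braided
proof nets.
\end{itemize}
When the dualizing object is not the unit, (I) cannot hold for all
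objects (see \S 7), and we leave the decision problem for the
remaining objects open.

The nearest precedent we know of is the theorem of Melli\`es
\cite{M18} that tangles are faithful for balanced dialogue
categories. There negation is not involutive, and $\bot$ is drawn as
a strand, so that the order of the logical rules leaves a trace in
the tangle. Here we have only the strands of the letters. Braided
proof nets were studied in \cite{BF98} and \cite{F03}, and a
homological criterion for ordinary proof nets was given in
\cite{Me94}. That ribbon Grothendieck--Verdier structure is governed
by mapping class groups of spheres with holes is shown, in a linear
setting, in \cite{MW23}; our Sphere Lemma is an elementary part of
that picture. Coherence for linearly distributive categories without
units, braiding or negation is proved in \cite{DRS26}. For
r-categories and tensor products of letters and negated letters, (I)
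is related to Hilden's generators for the stabilizer of a trivial
tangle \cite{Hi75}.

As in \cite{KML71} and \cite{DP06}, we start from cut elimination.
The last rule of a cut-free derivation then gives a disc that splits
the tangle. The main step is a converse: every splitting disc of the
appropriate kind comes from a factorization of the arrow. It is
proved by surgery on discs, a standard technique of
three-dimensional topology. We use without proof the coherence
theorems of \cite{JS93} and \cite{Sh94}, Dehn's Lemma and the Loop
Theorem (\cite{He76}, Chapter 4), elementary facts about curves and
braids (\cite{FM12}, Chapters 1, 3 and 9), and classical facts about
free groups \cite{LS77}.

Sections 2 and 3 introduce the free categories and the tangles.
Section 4 contains cut elimination, and Sections 5 and 6 relate
factorizations to curves. We prove (I) and (II) in Section 7, and
(III) in Section 8.

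Monoidal categories are taken to be strict, which is harmless by Mac
Lane's theorem. All topological objects are piecewise smooth.

\section{The categories $\Bc$ and $\Rc$}

We write $XY$ for the tensor product of objects, $f\ot g$ for that
of arrows, and $I$ for the unit. The braiding is
$c_{X,Y}\colon XY\to YX$, and $\kappa_{X,Y}$ is
$c_{Y,X}\circ c_{X,Y}$.

A \emph{braided star-autonomous category} is a braided monoidal
category with an operation $\neg$ on objects and arrows
$\eps_X\colon(\neg X)X\to\bot$, where $\bot=\neg I$ and
$\eps_I=1_\bot$, such that the maps
\[
\begin{array}{ll}
\Hom(Y,\neg X)\to\Hom(YX,\bot), & f\mapsto\eps_X\circ(f\ot 1_X),\\[.5ex]
\Hom(Y,X)\to\Hom((\neg X)Y,\bot),\quad & g\mapsto\eps_X\circ(1_{\neg X}\ot g)
\end{array}
\]
are bijections. Their inverses are written
$\ph\mapsto\ph^\sharp$ and $\psi\mapsto\psi^\flat$. An arrow
$X\to\bot$ is called a \emph{form on} $X$. The two bijections and
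the braiding give $\neg\neg X\cong X$, and isomorphic objects have
isomorphic negations. These are the braided Grothendieck--Verdier
categories of \cite{BD13}.

Such a category is \emph{ribbon} when it has a natural automorphism
$\theta$ of the identity functor, the \emph{twist}, with
\[
\theta_I=1,\qquad
\theta_{XY}=\kappa_{X,Y}\circ(\theta_X\ot\theta_Y),\qquad
\eps_X\circ(\theta_{\neg X}\ot 1)=\eps_X\circ(1\ot\theta_X).
\]
It is an \emph{r-category} when $\neg I=I$.

Let $\Bc$ and $\Rc$ be the free braided and the free ribbon
star-autonomous category generated by a set of letters
$p,q,r,\ldots$ Their objects are the finite sequences of
\emph{primes}, where a prime is a letter, or $\neg X$ for an object
$X$. Their arrows are the terms built from $1$, $c^{\pm1}$, $\eps$
and, for $\Rc$, $\theta^{\pm1}$ by the operations $\circ$, $\ot$,
$\sharp$ and $\flat$, modulo the equations expressing the definitions
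above. The free r-categories $\Bc^r$ and $\Rc^r$ are defined in the
same way, save that $\neg I$ is the empty sequence $I$, and not a
prime. Throughout, $\Cc$ is any of these four categories. We speak of
the \emph{r-case} when $\Cc$ is $\Bc^r$ or $\Rc^r$.

The square of a twist exists even when the twist does not (cf.\
\cite{BD13}). Let $t_Y=(\eps_Y\circ\kappa^{-1}_{\neg Y,Y})^\flat$.
Every form $\chi$ on $XY$ is $\eps_Y\circ(\chi^\sharp\ot1)$, and so
\begin{equation}\label{t}
\chi\circ(1\ot t_Y)=\chi\circ\kappa_{X,Y}^{-1}.
\end{equation}
It follows that $t$ is a natural automorphism, with $t_I=1$. Now let
$\chi$ be a form on $ZXY$, and let $\sigma_1$ and $\sigma_2$ be the
usual generators of the braids on these three factors. If we move $X$
to the end by $\sigma_2$ and apply (\ref{t}), we obtain
\begin{equation}\label{loop}
\chi\circ(1\ot t_X^{-1}\ot1)=\chi\circ\sigma_1^2\sigma_2^2.
\end{equation}
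From (\ref{t}), (\ref{loop}) and the braid identity
$(\sigma_2\sigma_1^2\sigma_2)(\sigma_1^2\sigma_2^2)=
(\sigma_1\sigma_2^2\sigma_1)\sigma_2^4$, applied with $\chi=\eps_{XY}$,
we get $t_{XY}=\kappa_{X,Y}^2\circ(t_X\ot t_Y)$.

In a ribbon star-autonomous category, every form $\chi$ on $XY$
satisfies, for every integer $k$,
\begin{equation}\label{swap}
\chi\circ(\theta_X^k\ot1)=\chi\circ(1\ot\theta_Y^k).
\end{equation}
In particular $\chi\circ\theta_{XY}=\chi$, and comparison with
(\ref{t}) gives $t=\theta^2$. We therefore write $\theta^2$ for $t$
also when there is no twist. Equation (\ref{swap}) then holds for
even $k$, by (\ref{t}) and by (\ref{loop}) with $Z=I$.

A \emph{list} is a finite sequence of objects; it also stands for
their product. A \emph{framed braid} on a list is a braid whose
strands are labelled by the members of the list, together with an
integer for each strand, the number of its twists. When $\Cc$ has no
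twist, these integers must be even. A framed braid denotes an
isomorphism of $\Cc$ (see \cite{JS93}).

A strand labelled by a product may be replaced by parallel strands
labelled by the factors, and a strand labelled by $I$ may be deleted.
This operation, called \emph{cabling}, gives a framed braid denoting
the same arrow. By naturality, any arrow of $\Cc$ may be slid along a
strand.

\section{The category $\Tan$}

The objects of $\Tan$ are the finite sequences of signed letters. Its
arrows are the isotopy classes of framed oriented tangles whose
components are labelled by letters. By \cite{Sh94}, it is the free
rigid ribbon category on the letters. It is a ribbon r-category, in
which $\neg$ reverses a sequence and changes the signs, and
\begin{equation}\label{ev}
\eps_{\neg X}=\eps_X\circ c_{X,\neg X}\circ(\theta_X\ot1).
\end{equation}
So there is a structure-preserving functor $G\colon\Cc\to\Tan$ that
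sends every letter to itself.

A form $T$ of $\Tan$ is a tangle with empty target. We draw it in a
closed half-space, with its end points on the horizontal axis of the
boundary plane. After adding a point at infinity, we have a ball $W$
with boundary sphere $S$. Let $\pi(T)$ be the fundamental group of
$W-T$, with base point in the boundary plane far above the axis. Let
$x_i\in\pi(T)$ be the loop that goes straight to the $i$-th end
point, round it and back. We orient these loops so that
$x_i\cdots x_j$ goes once round the points $i,\ldots,j$. The product
of all the $x_i$ is 1, and
$\pi(T_1\ot T_2)=\pi(T_1)*\pi(T_2)$.

Let $H$ be a finite group. A \emph{crossed $H$-set} is a nonempty
finite $H$-set $U$ with a function $u\mapsto|u|$ into $H$ such that
$|hu|=h|u|h^{-1}$. The complex vector spaces spanned by crossed
$H$-sets are modules over the Drinfeld double of $H$, and they form a
rigid ribbon category (cf.\ \cite{FY89}). In it
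\[
c(u,v)=(|u|v,u),\qquad \theta(u)=|u|u,
\]
the dual of $U$ is the same $H$-set with $|u|$ inverted, and $\eps$
is Kronecker's delta. An assignment of crossed $H$-sets to the
letters gives a functor $F$ on $\Tan$, which turns every tangle into
a matrix. We call such an $F$ a \emph{finite model}. We need two
examples.
\begin{itemize}
\item[(F1)] Assign to every letter $H$ itself, with the action by
conjugation and $|u|=u$. By Wirtinger's presentation, the entries of
$FT$ count the homomorphisms $\pi(T)\to H$ with prescribed values at
the loops $x_i$.
\item[(F2)] Let $H$ be cyclic of order $m$. Assign to every letter
$H$ with the action by translation, and with $|u|$ a fixed generator.
Then the twist of a letter has order $m$.
\end{itemize}

\section{Cut elimination in $\Cc$}

For a prime $P$ we define an object $P^\circ$ and a form $e_P$ on
$PP^\circ$ by
\[
(\neg X)^\circ=X,\quad e_{\neg X}=\eps_X;\qquad\qquad
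p^\circ=\neg p,\quad e_p=\eps_p\circ c_{p,\neg p}.
\]
The \emph{derivable} forms are generated by the following rules, in
which an arrow $f$ into a prime $P$ is called derivable when the form
$e_P\circ(f\ot1)$ is derivable.
\begin{itemize}
\item[(ax)] $\eps_p$ is derivable.
\item[(br)] If $\ph$ is derivable and $\beta$ is a framed braid on a
list of primes, then $\ph\circ\beta$ is derivable.
\item[($\neg$)] Let $\neg X$ be a prime, where $X=P_1\ldots P_k$,
with $k\geq0$, is not a single letter. If the arrows
$f_i\colon\Gamma_i\to P_i$ are derivable, then so is
$\eps_X\circ(1_{\neg X}\ot f_1\ot\ldots\ot f_k)$. This occurrence of
$\neg X$ is \emph{principal}.
\item[(mix)] In the r-case only: $1_I$ is derivable, and if $\ph$ and
$\psi$ are derivable, then so is $\ph\ot\psi$.
\end{itemize}

\statement{Cut-Elimination Theorem}{Every form of $\Cc$ is
derivable.}

\pf Call an arrow $f\colon X\to Y$ \emph{admissible} when
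$\psi\circ(1\ot f\ot1)$ is derivable for every derivable form $\psi$
on an object $\Delta Y\Delta'$.

We show first that a derivable arrow $f$ into a prime $P$ is
admissible. We use induction on the length of $P$, and within it on
the derivation of $\psi$.

If the last rule is (br), we slide $f$ along its strand and cable
that strand. If it is (mix), or ($\neg$) with our occurrence of $P$
not principal, we compose $f$ with the premise in which $P$ occurs.
In these cases the inner induction hypothesis applies. If $P$ is the
principal $\neg X$, then
\[
\psi\circ(f\ot1)=\eps_X\circ(f\ot1_X)\circ(1\ot f_1\ot\ldots\ot f_k).
\]
Here $\eps_X\circ(f\ot1_X)$ is derivable by assumption, and the $f_i$
are admissible by the outer induction hypothesis. If $\psi$ is
$\eps_p$, then the composite is $\eps_p\circ(f\ot1)$ for $P=\neg p$,
and $\eps_p\circ(1\ot f)=e_p\circ(f\ot1)\circ c^{-1}$ for $P=p$. Both
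are derivable.

Next, every $\eps_X$ is derivable, by induction on $X$: we use (ax),
or ($\neg$) with $f_i=1_{P_i}$, or (mix) for $X=I$ in the r-case. In
particular $1_\bot$ is derivable, so that admissible forms are
derivable. Conversely, a derivable form $\ph$ is admissible. Outside
the r-case it is a derivable arrow into the prime $\bot$. In the
r-case $\psi\circ(1\ot\ph\ot1)$ is $\ph\ot\psi$ composed with a
braiding.

So the admissible arrows include the $\eps_X$. They include the
framed braids, and are clearly closed under $\circ$ and $\ot$. If the
form $\ph$ is admissible, then $\ph^\sharp$ is a derivable arrow into
a prime, or is $\ph$ itself, and so it is admissible. For
$\ph^\flat\colon Y\to X$, let $\psi$ be a derivable form on
$\Delta X\Delta'$. By (br) we may suppose that $\Delta'$ is empty.
Then
\[
\psi\circ(1\ot\ph^\flat)=\eps_X\circ(\psi^\sharp\ot\ph^\flat)
=\ph\circ(\psi^\sharp\ot1),
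\]
which is derivable because $\psi^\sharp$ is admissible. Hence every
arrow is admissible. \pfend

An object is \emph{constant-free} when the prime $\bot$ does not
occur in it. The empty sequence is constant-free, and in the r-case
every object is.

Let $A\vee B$ be $\neg((\neg B)(\neg A))$, so that
$G(A\vee B)=(GA)(GB)$. A \emph{normal object} is a nonempty sequence
of normal primes. A \emph{normal prime} is $p$, or $\neg p$, or
$A\vee B$ for normal objects $A$ and $B$. The \emph{size} of an
object is the number of occurrences of letters in it. We have
\[
\neg\neg p\cong p,\qquad \neg(A\vee B)\cong(\neg B)(\neg A),\qquad
\neg(AB)\cong\neg B\vee\neg A.
\]
So, by induction, every nonempty constant-free object is isomorphic
to a normal one.

Let $N=A\vee B$, let $\ph$ be a form on $\Gamma A$, and $\psi$ a form
on $B\Delta$. With $f=\ph^\sharp\colon\Gamma\to\neg A$ and
$g=(\psi\circ c_{\Delta,B})^\sharp\colon\Delta\to\neg B$, we define a
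form on $\Gamma N\Delta$ by
\[
\ph|\psi=\eps_{(\neg B)(\neg A)}\circ(1_N\ot g\ot f)\circ
c_{\Gamma,N\Delta}.
\]
In the r-case we allow also the degenerate case $N=A=B=I$, in which
$\ph|\psi$ is $\ph\ot\psi$.

There are arrows $\hat\psi\colon N\Delta\to A$ and
$\check\ph\colon\Gamma N\to B$, depending respectively only on $\psi$
and only on $\ph$, such that
\begin{equation}\label{two}
\ph|\psi=\ph\circ(1_\Gamma\ot\hat\psi)=\psi\circ(\check\ph\ot1_\Delta).
\end{equation}
Indeed, by the naturality of $c$, we have
$\ph|\psi=\omega\circ(f\ot1)$ for a form $\omega$ on
$(\neg A)N\Delta$, and we take $\hat\psi=\omega^\flat$. Likewise
$\ph|\psi=\omega'\circ(1\ot g)$ for a form $\omega'$ on
$\Gamma N(\neg B)$. We take for $\check\ph$ the arrow with
$\omega'=\eps_B\circ c_{\neg B,B}^{-1}\circ(\check\ph\ot1)$, which
exists by the second bijection of \S 2. In the degenerate case
$\hat\psi=\psi$ and $\check\ph=\ph$.

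From (\ref{two}) we get, for arbitrary arrows $u$ into $\Gamma$ and
$v$ into $\Delta$,
\begin{equation}\label{nat}
(\ph|\psi)\circ(u\ot1_N\ot v)=(\ph\circ(u\ot1))\,|\,(\psi\circ(1\ot v)).
\end{equation}
In $\Tan$, equations (\ref{ev}), (\ref{t}) and (\ref{swap}) give
\begin{equation}\label{side}
G(\ph|\psi)=(G\ph\circ(1\ot\theta_{GA}^{-1}))\ot
(G\psi\circ(\theta_{GB}^{-1}\ot1)).
\end{equation}
So, apart from a twist of $A$ and a twist of $B$, the two tangles are
placed side by side.

\statement{Decomposition Lemma}{Every form on a normal object is
$\eps_p\circ\beta$ or $(\ph|\psi)\circ\beta$, where $\beta$ is a
framed braid on its list of primes, and $\ph$ and $\psi$ are forms on
normal objects of smaller size. In the r-case the only form on $I$ is
$1_I$, and otherwise there is none.}

\pf A derivation of a form on $I$ can use only (mix) and (br), which
gives the second statement. So a use of (mix) with an empty premise
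may be omitted. For the first statement, consider the last rule other
than (br). If it is ($\neg$), then its principal prime is some
$A\vee B$, and up to a braiding its conclusion is $\ph|\psi$. If it
is (mix), we have the degenerate case. \pfend

By induction on size, this lemma and (\ref{side}) give the following
for every form $\ph$ on a normal object.
\begin{itemize}
\item[(D1)] The group $\pi(G\ph)$ is free.
\item[(D2)] For every finite model $F$, the matrix $FG\ph$ is
nonzero, and its entries are 0 or 1.
\item[(D3)] Outside the r-case, the graph whose vertices are the
primes of the source, and whose edges are the strands of $G\ph$, is
connected.
\end{itemize}
For (D2), note that framed braids give permutation matrices.

\section{Curves}

Consider a list of normal objects. Each member gives a group of
consecutive points on the axis, and we surround these groups by
disjoint round discs in $S$. If a member is a prime $A\vee B$, then a
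\emph{chord} of its disc is a vertical segment across the disc with
the points of $GA$ on its left and those of $GB$ on its right.

A \emph{curve} of the list is a simple closed curve in $S$ that
either misses all the discs (\emph{type} 0), or meets exactly one of
them, in a chord (\emph{type} 1). Curves are considered up to isotopy
through such curves. A curve is \emph{trivial} when it is of type 0
and one of its sides contains no disc. A curve is \emph{standard}
when it is a vertical line together with the point at infinity. A
standard curve divides the list as $\Gamma N\Delta$, where $N$ is the
member whose disc it meets, and $N=I$ for type 0.

A curve \emph{compresses} a tangle $T$ when it is null-homotopic in
$W-T$. By Dehn's Lemma, it then bounds a disc properly embedded in
$W-T$. By (\ref{side}), the standard curve compresses $G(\ph|\psi)$.
No strand can cross a compressing disc. So, by (D3), outside the
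r-case every curve of type 0 that compresses some $G\ph$ is trivial.

A framed braid $\beta$ determines, up to isotopy, a homeomorphism
$h_\beta$ of $S$ that maps discs to discs by translations. It extends
to a homeomorphism of $W$ that carries $T\circ G\beta$ to $T$. So a
curve $\gamma$ compresses $T\circ G\beta$ iff $h_\beta(\gamma)$
compresses $T$.

Every curve is carried to a standard curve by a framed braid with no
twists. For type 0 this is clear. For type 1, first move $N$ to the
front. The complement in $S$ of the disc of $N$ is a disc, in which
the curve is an arc. A braid on the other members takes this arc to
one that separates them into two consecutive groups $\Delta$ and
$\Gamma$. Then apply $c_{\Gamma,N\Delta}^{-1}$.

\statement{Sphere Lemma}{Let $\beta$ be a framed braid whose first
strand ends in the first place. Then there is a framed braid $\alpha$
on the other strands such that $\chi\circ\beta=\chi\circ(1\ot\alpha)$
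for every form $\chi$, and such that $h_\beta$ and $h_{1\ot\alpha}$
are isotopic in $S$ relative to the discs.}

\pf The property asserted is preserved by composition and inverses.
The framed braids in question are generated by those of the form
$1\ot\alpha$, the twists of the first strand, and $\sigma_1^2$ (see
\cite{C48}). For the twists we use (\ref{swap}). For $\sigma_1^2$ we
use (\ref{loop}), with $Z$ the first member, $X$ the second, and $Y$
the product of the rest.

The two sides of (\ref{swap}) give isotopic homeomorphisms, because
the circle round $X$ is isotopic in $S$ to the circle round $Y$. The
same then holds for (\ref{loop}), since as framed braids
$\sigma_1^2=\theta_{ZX}\theta_Z^{-1}\theta_X^{-1}$ and
$\sigma_2^2=\theta_{XY}\theta_X^{-1}\theta_Y^{-1}$. \pfend

We say that a form $\ph$ \emph{factors along} a curve $\gamma$ when
$\ph=(\ph_1|\ph_2)\circ\beta$ for a framed braid $\beta$ such that
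$h_\beta(\gamma)$ is the standard curve belonging to $\ph_1|\ph_2$.
In the r-case every form factors along every trivial curve, one of
the factors being $1_I$. Outside the r-case we stipulate that this is
so.

\statement{Independence Lemma}{If $\ph$ factors along a nontrivial
curve $\gamma$, then for every framed braid $\beta$ that carries
$\gamma$ to a standard curve we have
$\ph=(\ph_1|\ph_2)\circ\beta$ for some $\ph_1$ and $\ph_2$.}

\pf It suffices to show that if
$\beta\colon\Gamma N\Delta\to\Gamma'N\Delta'$ carries the standard
curve to the standard curve, then $(\psi_1|\psi_2)\circ\beta$ is again
of the form $\ph_1|\ph_2$.

Suppose the curve is of type 1. Consider the braid
\[
c_{\Gamma',N\Delta'}\circ\beta\circ c_{\Gamma,N\Delta}^{-1}\colon
N\Delta\Gamma\to N\Delta'\Gamma'.
\]
By the Sphere Lemma we may replace it by some $1_N\ot\alpha$. In the
complement of the disc of $N$, the braid $\alpha$ carries the arc
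separating $\Delta$ from $\Gamma$ to the arc separating $\Delta'$
from $\Gamma'$. Cutting along these arcs gives
$\alpha=\alpha_2\ot\alpha_1$, with $\alpha_2\colon\Delta\to\Delta'$
and $\alpha_1\colon\Gamma\to\Gamma'$. So
$(\psi_1|\psi_2)\circ\beta=(\psi_1|\psi_2)\circ
(\alpha_1\ot1\ot\alpha_2)$, and we apply (\ref{nat}).

Suppose the curve is of type 0, so that we are in the r-case. Since
$\psi_1\ot\psi_2=(\psi_2\ot\psi_1)\circ c$, we may assume that
$\beta$ takes the members of $\Gamma$ to those of $\Gamma'$. After
composing with a braid on $\Gamma'$, we may assume that the first
strand ends in the first place. By the Sphere Lemma we may then take
$\beta=1\ot\alpha$, where $\alpha$ carries the circle round $\Delta$
to the circle round $\Delta'$. Hence $\alpha$ consists of a framed
braid $\alpha_2\colon\Delta\to\Delta'$, followed by a framed braid in
which $\Delta'$ travels as one strand. We slide
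$\psi_2\colon\Delta'\to I$ along that strand, which deletes it. We
obtain
$(\psi_1\ot\psi_2)\circ\beta=(\psi_1\circ\alpha_1)\ot
(\psi_2\circ\alpha_2)$ for a framed braid $\alpha_1$. \pfend

\section{Factorization}

We can now pass from topology back to equations of $\Cc$.

\statement{Factorization Theorem}{Let $\ph$ be a form of $\Cc$ on a
list of normal objects. Then $\ph$ factors along every curve of the
list that compresses $G\ph$.}

\pf We use induction on size. A curve of the list is also a curve of
the list of its primes. If a framed braid on the given list makes the
curve standard, then so does its cabling. So, by the Independence
Lemma, it suffices to treat lists of primes. Trivial curves need no
consideration. We first prove the following.
\begin{itemize}
\item[$(*)$] Suppose $\ph$ factors along a nontrivial curve
$\gamma_0$. Let $\gamma$ be a curve that compresses $G\ph$, is
disjoint from $\gamma_0$, and does not meet a disc that $\gamma_0$
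meets. Then $\ph$ factors along $\gamma$.
\end{itemize}

After applying a framed braid, we may assume that $\ph=\ph_1|\ph_2$
on $\Gamma N\Delta$, and that $\gamma_0$ is standard. Suppose
$\gamma$ lies to the left of $\gamma_0$. (If it lies to the right, we
proceed in the same way with the other equation of (\ref{two}).) We
have $\ph=\ph_1\circ(1\ot\hat\ph_2)$, with
$\hat\ph_2\colon N\Delta\to A$.

Choose a disc $E$ that contains the discs of $N\Delta$ and misses
$\gamma$ and the discs of $\Gamma$. We regard $E$ as the disc of the
member $A$ in the list $(\Gamma,A)$; for type 0 it is a disc labelled
$I$, with no points in it. Then $\gamma$ is a curve of that list.

Delete from $G\ph$ the strands of $G\ph_2$. By (\ref{side}), what
remains is $G\ph_1$ up to a twist inside $E$, and $\gamma$ is still
null-homotopic in the complement. So, by the induction hypothesis,
$\ph_1$ factors along $\gamma$.

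Take a framed braid $\beta$ on $(\Gamma,A)$ that makes $\gamma$
standard. By the Independence Lemma,
$\ph_1=(\chi_1|\chi_2)\circ\beta$. (This holds also if $A=I$ and
$\gamma$ becomes trivial when $E$ is forgotten.) Let $\beta'$ be
obtained from $\beta$ by cabling the strand of $A$ with $N\Delta$.
Then $\beta'$ makes $\gamma$ standard, and sliding $\hat\ph_2$ along
that strand gives
\[
\ph=(\chi_1|\chi_2)\circ(1\ot\hat\ph_2\ot1)\circ\beta'.
\]
Since $\gamma$ misses $E$, the arrow $\hat\ph_2$ is absorbed into
$\chi_1$ or $\chi_2$, by (\ref{nat}). This proves $(*)$.

We now apply the Decomposition Lemma. If $\ph$ is $\eps_p\circ\beta$,
then every nontrivial curve separates the two ends of the single
strand, and does not compress. Otherwise $\ph$ factors along a
nontrivial curve $\gamma_0$, which compresses $G\ph$.

Let $\gamma$ be a nontrivial curve that compresses $G\ph$. We put it
in general position with respect to $\gamma_0$; if the two curves
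meet the same disc, they do so in different chords. We proceed by
induction on the number of points of $\gamma\cap\gamma_0$.

Suppose $\gamma\cap\gamma_0$ is empty. By $(*)$, we need consider
only the case where both curves meet the same disc. Outside that disc
they are two disjoint arcs, and the region between these arcs is a
disc. Its boundary, pushed slightly inwards, is a curve $\gamma''$ of
type 0 disjoint from $\gamma$ and $\gamma_0$. There is no end point
of the tangle between the two chords, so $\gamma''$ is null-homotopic
in $W-G\ph$, as $\gamma$ and $\gamma_0$ are. If $\gamma''$ is
trivial, then $\gamma$ is isotopic to $\gamma_0$. Otherwise we apply
$(*)$ twice, first to pass from $\gamma_0$ to $\gamma''$, and then to
pass from $\gamma''$ to $\gamma$.

Suppose $\gamma\cap\gamma_0$ is not empty. Let $D$ and $D_0$ be
transverse discs in $W-G\ph$ bounded by $\gamma$ and $\gamma_0$. We
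remove the circles of $D\cap D_0$ in the usual way: if such a circle
is innermost in $D_0$, we replace the part of $D$ inside it by a
parallel copy of the part of $D_0$ inside it.

The remaining arcs of $D\cap D_0$ cut $D_0$ into regions. At least
two of these are \emph{outermost}, i.e.\ bounded by one arc of
$D\cap D_0$ and one arc $\eta$ of $\gamma_0$. The chord of
$\gamma_0$, if there is one, misses $\gamma$. So we may choose an
outermost region whose $\eta$ misses all the discs of the list.

The ends of $\eta$ divide $\gamma$ into two arcs $\gamma_1$ and
$\gamma_2$, named so that the chord of $\gamma$, if there is one,
lies in $\gamma_1$. Let $\gamma'$ and $\gamma''$ be
$\gamma_1\cup\eta$ and $\gamma_2\cup\eta$, pushed slightly so that
they leave $\eta$, and so that $\gamma''$ misses $\gamma$. Both
compress $G\ph$, since each bounds the union of a part of $D$ with
the outermost region. Both meet $\gamma_0$ in fewer points than
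$\gamma$ does. So $\ph$ factors along $\gamma'$ and along $\gamma''$.

The curve $\gamma''$ is of type 0. If it is nontrivial, then $\ph$
factors along $\gamma$ by $(*)$. Suppose it is trivial. Its side with
no discs is not the side containing $\gamma$, because $\gamma$ is
nontrivial. So $\gamma_2$ can be moved across that side to $\eta$,
and $\gamma$ is isotopic to $\gamma'$. \pfend

\section{$\Cc$ Coherence}

Let $\Cc^c$ be the full subcategory of $\Cc$ whose objects are those
isomorphic to a constant-free object or to $\bot$. For $\Bc$ and
$\Rc$ this corresponds to the category $\mathbf{S}^c$ of \cite{DP06}.
For $\Bc^r$ and $\Rc^r$ it is the whole category.

\statement{Coherence Theorem}{For arrows $f,g\colon X\to Y$ of
$\Cc^c$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $f=g$;
\item[\rm(2)] the framed tangles $Gf$ and $Gg$ are isotopic;
\item[\rm(3)] $FGf=FGg$ for every finite model $F$.
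\end{itemize}
In particular, $G$ is faithful on $\Bc^c$ and $\Rc^c$, and on the
whole of $\Bc^r$ and $\Rc^r$.}

\pf Only the implication from (3) to (1) needs a proof. We prove it
first for forms $\ph$ and $\ph'$ on a normal object, by induction on
size.

Suppose both are of the form $\eps_p\circ\beta$. After composing with
a braiding, we may assume that their source is $(\neg p)p$. By the
Sphere Lemma,
\[
\ph=\eps_p\circ(1\ot\theta^k),\qquad
\ph'=\eps_p\circ(1\ot\theta^{k'}).
\]
The model (F2) with $m>|k-k'|$ shows that $k=k'$.

Otherwise one of the two forms, say $\ph$, is
$(\ph_1|\ph_2)\circ\beta$ as in the Decomposition Lemma. Let $\gamma$
be the curve that $\beta$ carries to the standard curve. It
compresses $G\ph$, and we claim that it compresses $G\ph'$.

The curve $\gamma$ is represented, up to conjugacy, by a word $w$ in
the $x_i$. Suppose $w\neq1$ in $\pi(G\ph')$. By (D1) this group is
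residually finite, so there is a homomorphism $\rho'$ from it to a
finite group $H$ with $\rho'(w)\neq1$. By (F1) and (3), there is a
homomorphism $\rho\colon\pi(G\ph)\to H$ with the same values at the
$x_i$. Then $\rho(w)\neq1$, although $w=1$ in $\pi(G\ph)$. This
proves the claim.

By the Factorization Theorem and the Independence Lemma, we have
$\ph'=(\ph_1'|\ph_2')\circ\beta$ with the same $\beta$. By
(\ref{side}), for every finite model $F$,
\[
FG\ph_1\ot FG\ph_2=FG\ph_1'\ot FG\ph_2'.
\]
A Kronecker product of nonzero matrices with entries 0 and 1
determines its factors. So (D2) gives $FG\ph_i=FG\ph_i'$. By the
induction hypothesis $\ph_i=\ph_i'$, and hence $\ph=\ph'$.

Now let $f$ and $g$ be arbitrary. We may assume that each of $X$ and
$Y$ is constant-free or $\bot$. If $Y$ is not $\bot$, we replace $f$
and $g$ by the corresponding forms on $(\neg Y)X$. So we have two
forms whose source is a sequence of constant-free primes and,
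outside the r-case, occurrences of $\bot$. If $\bot$ does not occur,
then the source is empty or isomorphic to a normal object, and we are
done.

If $\bot$ does occur, we show by induction on a derivation that the
source is $\bot$ alone and the form is $1_\bot$. The rule (ax) does
not apply. The rule (br) preserves $1_\bot$, by (\ref{swap}). The
rule ($\neg$) with $\bot$ principal gives $1_\bot$. In any other use
of ($\neg$), the source of some premise contains $\bot$ together with
the nonempty constant-free object $P_i^\circ$, contrary to the
induction hypothesis. So $f=g$ in this case too. \pfend

\statement{Corollary}{Equality of arrows is decidable in $\Bc^c$ and
$\Rc^c$, and in the whole of $\Bc^r$ and $\Rc^r$.}

\pf Search at the same time for a derivation of the equation and for
a finite model that refutes it. Only finitely many letters are
involved, and by the theorem one of the searches succeeds. \pfend

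The restriction on objects in $\Bc$ and $\Rc$ cannot be dropped. The
arrows $c_{\bot,\bot}$ and $1_{\bot\bot}$ both have the empty tangle,
and they differ already in the free symmetric star-autonomous
category (see \cite{Hu12}, Section 1, Example 1).

\section{The image of $G$}

It remains to say which tangles denote arrows. As in the preceding
proof, it is enough to consider forms on a normal object $\Gamma$.
Let $T$ be any framed tangle from $G\Gamma$ to the empty sequence.

For every occurrence of $A\vee B$ in $\Gamma$, the occurrences of $A$
and $B$ are called \emph{blocks}. If $X$ is a block or an occurrence
of a normal prime in $\Gamma$, let $m(X)\in\pi(T)$ be the product, in
their order, of the $x_i$ belonging to $X$.

A subgroup $K$ of $\pi(T)$ is \emph{closed} when the following holds
for every occurrence $P$ of a normal prime:
\begin{center}
if $m(Z)\in K$ for every block $Z$ that contains $P$, then
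$m(P)\in K$.
\end{center}
The \emph{outer} primes, which lie in no block, give elements $m(P)$
that generate a subgroup $K_0$. Every closed subgroup contains $K_0$.
We call $T$ \emph{correct} when $\pi(T)$ has no proper closed
subgroup.

\statement{Lemma}{{\rm(1)} Correctness is preserved by composition
with framed braids on the list of outer primes.

{\rm(2)} Let $T_1$ and $T_2$ be tangles for $\Gamma_1A$ and
$B\Gamma_2$. Then $T_1\ot T_2$ is correct for
$\Gamma_1(A\vee B)\Gamma_2$ iff $T_1$ and $T_2$ are correct. The same
holds for $\Gamma_1\Gamma_2$ when $A=B=I$.}

\pf (1) The framed braid induces an isomorphism of the groups that
preserves $K_0$. It conjugates all the $m(X)$ belonging to one outer
prime by one and the same element of $K_0$. So it preserves closed
subgroups.

(2) Let $K$ be closed in $\pi(T_1)*\pi(T_2)$. Since $m(A)$ is the
inverse of the product of the $m(P)$ for the outer primes $P$ of
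$\Gamma_1$, we have $m(A)\in K$, and likewise $m(B)\in K$. So
$K\cap\pi(T_i)$ is closed for $T_i$. If both $T_i$ are correct, then
$K$ is the whole group.

Conversely, if a subgroup of $\pi(T_i)$ is closed, then so is its
inverse image under the retraction that kills the other free factor.
So if $T_1\ot T_2$ is correct, that subgroup is $\pi(T_i)$. \pfend

\statement{Sequentialization Theorem}{The tangle $T$ is the tangle of
a form of $\Rc^r$ on $\Gamma$ iff it is correct. It is the tangle of
a form of $\Rc$ on $\Gamma$ iff it is correct and the number of its
strands exceeds by one the number of occurrences of $\vee$ in
$\Gamma$.}

\pf The tangle $G\eps_p$ is correct. So the tangle of every form is
correct, by the Decomposition Lemma, (\ref{side}) and the Lemma.

For the converse in $\Rc^r$ we use induction on size. The subgroup
generated by all the $x_i$ is closed, and hence it is $\pi(T)$.
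Passing to first homology, we see that $T$ has no closed components.

It suffices to find a nontrivial curve of the list of outer primes
that compresses $T$, or else to show that $T$ is a single unknotted
strand. In the second case $T$ is $G(\eps_p\circ\beta)$ for a framed
braid $\beta$. In the first case we make the curve standard by a
framed braid $\beta$, and straighten the compressing disc by an
isotopy of $W$ that fixes $S$. This gives
$T=(T_1\ot T_2)\circ G\beta$, where $T_1$ and $T_2$ are correct by
the Lemma. By the induction hypothesis they are tangles of forms, and
then so is $T$, by (\ref{side}), since twists are available.

Let $n$ be the number of outer primes, and let $\Sigma$ be $S$ minus
the interiors of their discs. The image of $\pi_1(\Sigma)$ in
$\pi(T)$ is $K_0$. If $\pi_1(\Sigma)\to\pi(T)$ is not injective, then
the Loop Theorem gives a nontrivial curve of type 0 that compresses
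$T$. So suppose it is injective. Then $K_0$ is free of rank $n-1$.

If $\vee$ does not occur in $\Gamma$, then $K_0$ is closed, and so
$K_0=\pi(T)$. The first homology of $W-T$ has rank $n/2$, the number
of strands. Hence $n=2$ and $\pi(T)$ is infinite cyclic. By Dehn's
Lemma, the single strand is unknotted.

If $\vee$ occurs in $\Gamma$, then $m(A)\in K_0$ for some outer prime
$A\vee B$. Otherwise $K_0$ would contain neither $m(A)$ nor $m(B)$
for any outer prime $A\vee B$, and it would be a proper closed
subgroup.

Replace the disc of this prime by two smaller discs, round $GA$ and
round $GB$, joined by a segment $\nu$ of the axis. Let $\Sigma'$ be
the resulting sphere with $n+1$ holes. We have
$\pi_1(\Sigma')=\pi_1(\Sigma)*\langle a\rangle$, where $a$ is the
loop round $GA$. This loop crosses $\nu$ once, and the loops of
$\Sigma$ miss $\nu$. The group $\pi_1(\Sigma')$ maps onto $K_0$, and
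the kernel is the normal closure of $a^{-1}w$, where
$w\in\pi_1(\Sigma)$ is the element with image $m(A)$.

By the Loop Theorem, there is a simple closed curve $\gamma$ in
$\Sigma'$ that is null-homotopic in $W-T$, but not in $\Sigma'$. It
separates the holes into two nonempty groups. So the quotient of
$\pi_1(\Sigma')$ by the normal closure of $\gamma$ is free of rank
$n-1$. This quotient maps onto $K_0$, which is free of the same rank,
and so the map is an isomorphism.

Thus $\gamma$ and $a^{-1}w$ have the same normal closure. By a
theorem of Magnus, two elements of a free group with the same normal
closure are conjugate up to inversion (see \cite{LS77}, Chapter II,
Section 5). So $\gamma$ is homotopic in $\Sigma'$ to a loop that
crosses $\nu$ exactly once. By the bigon criterion (see \cite{FM12},
Section 1.2), it is isotopic to a simple closed curve that does so.
If we take for the disc of $A\vee B$ a thin neighbourhood of $\nu$
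and the two smaller discs, then this is a curve of type 1 that
compresses $T$. This proves the first statement.

For the second, apply the Decomposition Lemma repeatedly, and let $d$
be the number of times the degenerate case occurs. By induction, the
number of strands is $d+1$ plus the number of occurrences of $\vee$.
In $\Rc$ we have $d=0$. Conversely, if a form of $\Rc^r$ has a
decomposition with $d=0$, then the same expression defines a form of
$\Rc$ with the same tangle. \pfend

Together with the Coherence Theorem, this identifies the forms of
$\Rc$ and $\Rc^r$ on a normal object with explicitly described sets
of tangles.

The criterion asks for more than that the strands be unknotted and
that they link the letters as a proof net does. Let $\Gamma$ consist
of the three primes
\[
p,\qquad q\vee r,\qquad ((\neg r)(\neg q))\vee\neg p.
\]
The tangle made of three nested arcs is correct; it corresponds to
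the identity of $p(q\vee r)$. Compose it with a full twist of its
first two strands. The group is then free on $x_1$, $x_2$ and $x_3$,
and $K_0$ is generated by $x_1$ and $x_2x_3$. This subgroup contains
neither $m(q)=x_2$ nor $m(\neg p)$, which is the conjugate of
$x_1^{-1}$ by $(x_1x_2)^{\pm1}$. So $K_0$ is closed and proper. Hence
no canonical endomorphism of $p(q\vee r)$ has the tangle in which $p$
winds once round $q$ alone.

\end{document}
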